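\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\ca}{\operatorname{Cap}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Moderate deviations for the capacity in dimension four]
{A short proof of the moderate deviations for the capacity of the
random walk range in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adhikari and Okada expressed the lower tail moderate deviations of the capacity
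of the random walk range on $\Z^4$ through the best constant of a generalized
Gagliardo--Nirenberg inequality. We give a short proof of their theorem. It is
valid for every speed $1\ll b_n\ll\log n$, the range that they conjectured. The
proof uses one-sided inequalities for equilibrium measures to compare the
capacity directly with the energy of a Brownian path.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\cS_k)_{k\ge0}$ be simple random walk on $\Z^4$, with Green's function
$G_D$, and write $\cS[a,b]=\{\cS_a,\dots,\cS_b\}$. For a finite set
$A\subset\Z^4$, let $\tau_A$ be the first positive time at which the walk is in
$A$. The equilibrium measure and the capacity of $A$ are
\[
e_A(x)=\mathbf 1_A(x)\,\PP^x(\tau_A=\infty),\qquad \ca(A)=\sum_x e_A(x).
\]

The study of $\ca(\cS[1,n])$ goes back to Jain and Orey \cite{JO}. In dimension
four, Asselah, Schapira and Sousi \cite{ASS18} deduced from Lawler's
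non-intersection estimates \cite{Law} that its mean is asymptotic to
$\frac{\pi^2}{8}n/\log n$. They later showed \cite{ASS19} that its fluctuations
are of order $n/(\log n)^2$ and are not Gaussian, in parallel with Le Gall's
theorem \cite{LG86} for the number of sites visited by a planar walk. Dembo and
Okada \cite{DO} proved laws of the iterated logarithm, leaving the constant in
the $\liminf$ undetermined.

Adhikari and Okada \cite{AO} found this constant by proving a moderate deviation
theorem for speeds $b_n=O(\log\log n)$. Their result is the analogue of the
planar one of Bass, Chen and Rosen \cite{BCRrange}, and they conjectured that it
holds whenever $b_n=o(\log n)$. Adhikari and Park \cite{AP} reached
$b_n=o(\log n/\log\log n)$. Both proofs approximate the interaction between two
halves of the walk by a symmetric double sum weighted by escape probabilities.
They then study the high moments of this sum and of the approximation error,
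which involves a product of two Green's functions. For the error, \cite{AO}
inverts Green's matrices and \cite{AP} develops a graphical calculus. The proof
below does not need to estimate this error at all.

\subsection{Main results}

Let $G(x)=(2\pi^2|x|^2)^{-1}$ be the Green's function of Brownian motion in
$\R^4$. Let $\kappa=\tilde\kappa(4,2)$ be the best constant in the generalized
Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\iint g^2(x)\,G(x-y)\,g^2(y)\dd x\dd y\le\kappa^4\,\|g\|_{L^2}^2\,
\|\nabla g\|_{L^2}^2,\qquad g\in H^1(\R^4).
\end{equation}
It is finite by Hardy's inequality. Set $\theta_*=2\pi^{-4}\kappa^{-4}$.

\begin{thm}\label{main}
Suppose that $b_n\to\infty$ and $b_n=o(\log n)$. For every $\lambda>0$,
\[
\lim_{n\to\infty}\frac1{b_n}\log\PP\Big(\ca(\cS[1,n])-\E[\ca(\cS[1,n])]
\le-\frac{\lambda n}{(\log n)^2}\,b_n\Big)
=-\frac{2}{\pi^4}\,\tilde\kappa(4,2)^{-4}\lambda .
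\]
\end{thm}

The case $b_n=O(\log\log n)$ is \cite[Theorem 1]{AO}. The upper bound comes from
the following estimate, which is in \cite{DO} for small $\theta$. Write
\[
\cC_n=\ca(\cS[0,n]),\qquad X_n=\frac{(\log n)^2}{n}\big(\E\cC_n-\cC_n\big).
\]

\begin{thm}\label{expmom}
For every $\theta\in(-\infty,\theta_*)$, we have
$\sup_{n\ge2}\E e^{\theta X_n}<\infty$.
\end{thm}

\begin{rem}
The condition $b_n=o(\log n)$ cannot be weakened. If $b_n\ge c\log n$ along a
subsequence and $\lambda>\pi^2/(8c)$, then the event in Theorem \ref{main} is
eventually empty along that subsequence, because capacity is nonnegative.
\end{rem}

\subsection{Strategy}

Each half of Theorem \ref{main} needs only a one-sided comparison, and
elementary potential theory supplies both.

For the upper bound we use the dyadic decomposition of \cite{LG86,ASS19}. We
keep its cross terms exact and center each of them. It is then enough to bound
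their exponential moments \emph{from above}, and H\"older's inequality across
the dyadic levels, as in \cite{LG94,BC}, does not degrade the critical exponent.
To bound a cross term, we dominate the equilibrium measure of a path by the sum
of the equilibrium measures of short blocks. Hoeffding's inequality controls the
total mass of each block, and we never need to know how the mass is distributed
inside a block. This bounds the cross term by the mutual energy of two Brownian
paths.

For the lower bound we cut the walk into about $b_n^3$ blocks. A weighted sum of
their equilibrium measures has potential at least one on the whole range, so its
mass bounds the capacity from above. The weights produce a Brownian self-energy
with a bounded kernel, to which the Donsker--Varadhan lower bound applies.
Cutting the walk shifts the centering by only $O(\log b_n)$ on the scale of
$X_n$.

The facts that we quote are listed in Section \ref{sec:facts}. The only one
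about the capacity of the range is the first order asymptotics of its mean. The
Brownian estimate that we need is known, but the appendix gives a short proof of
it as well.

\section{Proof of Theorems \ref{main} and \ref{expmom}}

Throughout, $\ell=\log n$, $\alpha=\pi^2/8$, and $n$ is large. The constants
$c,C>0$ may change from line to line. They may depend on fixed parameters such
as $\theta$, $\delta$ and $\lambda$, but not on $n$.

Capacity is monotone, subadditive and translation invariant, and
$\ca(A)\le|A|$. Hence $|\cC_n-\ca(\cS[1,n])|\le1$, and Theorem \ref{main} is
equivalent to
\begin{equation}\label{goal}
\lim_{n\to\infty}b_n^{-1}\log\PP(X_n\ge\lambda b_n)=-\theta_*\lambda
\qquad\text{for all }\lambda>0 .
\end{equation}
Likewise, changing $n$ by $O(\ell^4)$ changes $X_n$ by a deterministic
$O(\ell^6/n)$. So when we cut the walk into $2^L=O(\ell^4)$ pieces, we may and do
assume that $2^L$ divides $n$.

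\subsection{Standard facts and two inequalities for the capacity}
\label{sec:facts}

Let $B$ be standard Brownian motion in $\R^4$, and let
$\mu_T=T^{-1}\int_0^T\delta_{B_s}\dd s$. Besides Hoeffding's inequality and the
Feynman--Kac formula, we use the following results.

\begin{enumerate}
\item[(F1)] $G_D(x)/G(x)\to4$ as $|x|\to\infty$ \cite[Theorem 4.3.1]{LL}.
\item[(F2)] $\E\cC_n\sim\alpha n/\log n$ \cite[Corollary 1.4]{ASS18}.
\item[(F3)] By Skorokhod embedding \cite[Section 3.5]{LL}, for each $n$ one can
couple $\cS$ and $B$ so that
\[
\PP\Big(\sup_{s\le1}\big|2n^{-1/2}\cS_{\lfloor ns\rfloor}-B_s\big|
>n^{-1/10}\Big)\le Ce^{-cn^{1/10}} .
\]
\item[(F4)] If $O$ is a weakly open set of probability measures on $\R^4$ that
contains $g^2\dd x$, where $g\in H^1(\R^4)$, then
$\liminf_{T\to\infty}T^{-1}\log\PP(\mu_T\in O)\ge-\frac12\|\nabla g\|_{L^2}^2$.
This is the Donsker--Varadhan lower bound \cite{DV76}.
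\end{enumerate}

Given an integer $K\ge1$, define the blocks
\[
I_i=\Big[\frac{i-1}K,\frac iK\Big],\qquad
A_i=\{\cS_{\lfloor ns\rfloor}:s\in I_i\},\qquad 1\le i\le K .
\]
In the coupling (F3), let $\Omega(K,\eta)$ be the event that
$|2n^{-1/2}x-B_s|\le\eta$ for all $i$, all $x\in A_i$ and all $s\in I_i$. The
oscillation of $B$ on $I_i$ has Gaussian tails, so
\begin{equation}\label{coupling}
\PP\big(\Omega(K,\eta)^c\big)\le CKe^{-cK\eta^2}+Ce^{-cn^{1/10}}
\qquad\text{for }\eta\ge2n^{-1/10}.
\end{equation}

For $\eps\ge0$ and measures $\mu,\nu$ on $\R^4$, put
\[
G_\eps(x)=\frac1{2\pi^2(|x|^2+\eps)},\qquad
\cE_\eps(\mu,\nu)=\iint G_\eps(x-y)\,\mu(\mathrm dx)\,\nu(\mathrm dy),\qquad
\cE_\eps(\mu)=\cE_\eps(\mu,\mu).
\]

On the lattice we use the form
$\langle\mu,\nu\rangle=\sum_{x,y}\mu(x)G_D(x-y)\nu(y)$. It is positive
semidefinite, because $G_D$ has a positive Fourier transform. By the last exit
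decomposition, $h_A=G_D*e_A$ is the probability of ever visiting $A$. Thus
$h_A\le1$ everywhere and $h_A=1$ on $A$. It follows that, for a measure
$\mu\ge0$ of total mass $|\mu|$,
\begin{equation}\label{mass}
\langle\mu,e_A\rangle\le|\mu|,\quad
\text{with equality if $\mu$ is supported in $A$.}
\end{equation}
Define the cross term $\chi(A,A')=\ca(A)+\ca(A')-\ca(A\cup A')\ge0$. Part (i) of
the next lemma is known (see \cite{ASS19,AS}). Part (ii) is a weighted form of
the usual bound on capacity by a potential (compare \cite[Section 2]{DO}).

\begin{lem}\label{pot}
Let $A=\bigcup_iA_i$ and $A'=\bigcup_jA'_j$ be finite unions of finite sets.
\begin{enumerate}
\item[(i)] $\chi(A,A')\le2\langle e_A,e_{A'}\rangle
\le2\sum_{i,j}\langle e_{A_i},e_{A'_j}\rangle$.
\item[(ii)] Suppose that $0\le v_i\le\delta\le1$ and that
$\sum_{j\ne i}h_{A_j}\ge v_i$ on $A_i$, for every $i$. Then
\[
\ca(A)\le\sum_i\ca(A_i)-(1-\delta)\sum_iv_i\ca(A_i).
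\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\nu=e_{A\cup A'}-e_A-e_{A'}$. Expanding with \eqref{mass} gives
$0\le\langle\nu,\nu\rangle=2\langle e_A,e_{A'}\rangle-\chi(A,A')$. Also
$e_A\le\sum_ie_{A_i}$, since a walk that escapes $A$ escapes every $A_i$. The
same holds for $A'$.

(ii) Let $w_i=1-(1-\delta)v_i\ge1-\delta$ and $\mu=\sum_iw_ie_{A_i}$. On $A_i$ we
have $G_D*\mu\ge w_i+(1-\delta)v_i=1$. Hence
$\ca(A)\le\langle e_A,\mu\rangle\le|\mu|=\sum_iw_i\ca(A_i)$.
\end{proof}

\subsection{Reduction to the cross term, and the upper bound}

Let $\cS'$ be an independent copy of $\cS$, and set
\[
\xi_n=\frac{(\log n)^2}{n}\,\chi\big(\cS[0,n],\cS'[0,n]\big)\ge0 .
\]

\begin{thm}\label{cross}
For every $\theta<\theta_*$, we have $\sup_{n\ge2}\E e^{\theta\xi_n}<\infty$.
\end{thm}

This is proved in Section \ref{sec:cross}, and we assume it for now. It implies
that for every compact $J\subset(-\infty,\theta_*)$,
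\begin{equation}\label{subg}
\log\E e^{s(\xi_n-\E\xi_n)}\le C_Js^2\qquad\text{for all }s\in J,\ n\ge2 .
\end{equation}
Indeed, let $J\subset[-M,\theta']$ with $M>0$ and $0<\theta'<\theta_*$. Then
$u=s(\xi_n-\E\xi_n)$ satisfies $u^+\le\theta'\xi_n+M\E\xi_n$, and we take
expectations in $e^u\le1+u+\frac12u^2e^{u^+}$.

Suppose that $2^L$ divides $n$. Let $n_l=2^{-l}n$ and
$A_{l,j}=\cS[(j-1)n_l,jn_l]$. Iterating the definition of $\chi$ gives the
identity
\begin{equation}\label{dyadic}
\cC_n=\sum_{j=1}^{2^L}\ca(A_{L,j})
-\sum_{l=1}^L\frac{n_l}{(\log n_l)^2}\sum_{j=1}^{2^{l-1}}\xi_{l,j},
\qquad
\xi_{l,j}=\frac{(\log n_l)^2}{n_l}\,\chi(A_{l,2j-1},A_{l,2j}).
\end{equation}
For fixed $l$, the variables $\xi_{l,j}$ depend on disjoint sets of increments,
so they are independent. Reversing the first of the two pieces at their common
endpoint shows that each has the law of $\xi_{n_l}$.

\begin{proof}[Proof of Theorem \ref{expmom}]
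Take $2^L\asymp\ell^4$. By \eqref{dyadic}, $X_n=Y_0+\sum_{l=1}^LY_l$, where
\[
Y_0=\frac{\ell^2}n\sum_{j=1}^{2^L}\big(\E\ca(A_{L,j})-\ca(A_{L,j})\big),\qquad
Y_l=a_l2^{-l}\sum_{j=1}^{2^{l-1}}(\xi_{l,j}-\E\xi_{l,j}),
\]
and $a_l=\ell^2/(\log n_l)^2\to1$ uniformly in $l\le L$. The capacities in $Y_0$
are independent and lie in $[0,2n_L]$. Hoeffding's inequality therefore gives
$\log\E e^{sY_0}\le s^2\ell^42^{-L}\le Cs^2$ for all real $s$.

Choose $\delta\in(0,1/3)$ with $\theta/(1-3\delta)<\theta_*$, and set
\[
p_0=\delta,\qquad p_l=(1-3\delta)2^{-l}+\delta l^{-2}\quad(l\ge1).
\]
Then $\sum_lp_l\le1$. For large $n$, the numbers $s_l=\theta a_l2^{-l}/p_l$,
$1\le l\le L$, lie in a fixed compact subset of $(-\infty,\theta_*)$. By
H\"older's inequality, independence within each level, and \eqref{subg},
\[
\log\E e^{\theta X_n}\le\sum_{l=0}^Lp_l\log\E e^{\theta Y_l/p_l}
\le C+C\sum_{l=1}^Lp_l2^{l}s_l^2
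\le C+C\sum_{l\ge1}l^22^{-l}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
For $0<\theta<\theta_*$, Theorem \ref{expmom} and Markov's inequality give
$\PP(X_n\ge\lambda b_n)\le Ce^{-\theta\lambda b_n}$. Let $n\to\infty$ and then
$\theta\uparrow\theta_*$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Write $b=b_n$. Fix $\delta\in(0,1/2)$, and put
\[
\beta=\alpha-2\delta,\qquad\gamma=16(1-\delta)^2\beta^2,\qquad
y=(\lambda+4\delta)/\gamma .
\]
Note that $\gamma\to\pi^4/4$ as $\delta\to0$.

\smallskip
\emph{Step 1: a Brownian event.}
Choose $g\in H^1(\R^4)$ with $\|g\|_{L^2}=1$ and
$\cE_0(g^2\dd x)\ge(1-\delta)\kappa^4\|\nabla g\|_{L^2}^2$. The dilation
$g\mapsto r^2g(r\,\cdot)$ preserves the $L^2$ norm and multiplies both sides by
$r^2$. So we may assume that $\cE_0(g^2\dd x)=y+\delta$. By monotone convergence,
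we can fix $\eps>0$ with $\cE_\eps(g^2\dd x)>y$.

The functional $\cE_\eps$ is weakly continuous on probability measures, and by
Brownian scaling $\cE_{\eps/b}(\mu_1)$ has the law of $b\,\cE_\eps(\mu_b)$. Hence
(F4) gives
\begin{equation}\label{DV}
\liminf_{n\to\infty}\frac1b\log\PP\big(\cE_{\eps/b}(\mu_1)>yb\big)
\ge-\frac{y+\delta}{2(1-\delta)\kappa^4}.
\end{equation}

\emph{Step 2: a good event.}
Take $K=2^L\asymp b^3$, $m=n/K$ and $\eta=b^{-3/4}$. Then $\log m\sim\ell$ and
$A_i=\cS[(i-1)m,im]$. Let $\cG$ be the event that $\Omega(K,\eta)$ holds and
\begin{equation}\label{typical}
-\delta b\le\frac{(\log m)^2}{m}\big(\E\cC_m-\ca(A_i)\big)\le\delta\ell
\qquad\text{for all }i\le K .
\end{equation}
The middle term has the law of $X_m$. Apply Theorem \ref{expmom} with
$\theta=-M$ and with $\theta=\theta_*/2$. Together with \eqref{coupling}, this
gives, for every $M>0$,
\[
\PP(\cG^c)\le C_MK\big(e^{-M\delta b}+e^{-c\ell}+e^{-cb^{3/2}}\big)
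+Ce^{-cn^{1/10}} .
\]
Since $b=o(\ell)$, we conclude that
\begin{equation}\label{negl}
b^{-1}\log\PP(\cG^c)\to-\infty .
\end{equation}

Taking expectations in \eqref{dyadic} and using $\sup_k\E\xi_k<\infty$ shows that
$K\E\cC_m\le\E\cC_n+CLn/\ell^2$. Here $L=O(\log b)=o(b)$. So on $\cG$, by
\eqref{typical} and (F2),
\begin{equation}\label{blocks}
\sum_i\ca(A_i)\le\E\cC_n+3\delta b\,\frac n{\ell^2},\qquad
\min_i\ca(A_i)\ge\frac{\beta m}\ell .
\end{equation}

\emph{Step 3: a pathwise inequality.}
We work on $\cG$. Since $G_D>0$ and $n/b\to\infty$, (F1) implies that, uniformly
in $w\in\Z^4$,
\[
G_D(w)\ge(1-o(1))\,4G_{\eps n/(4b)}(w)
=(1-o(1))\,\frac{16}n\,G_{\eps/b}(2n^{-1/2}w).
\]
The function $\log G_{\eps/b}$ is Lipschitz with constant $\sqrt{b/\eps}$, and
$\eta\sqrt{b/\eps}\to0$. Hence, for $x\in A_i$, $x'\in A_j$, $s\in I_i$ and
$u\in I_j$,
\[
G_D(x-x')\ge(1-\delta)\,\frac{16}n\,G_{\eps/b}(B_s-B_u).
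\]
Let $T_{ij}=\int_{I_i}\int_{I_j}G_{\eps/b}(B_s-B_u)\dd u\dd s\le b/(\eps K^2)$.
Average the last display over $s$ and $u$, sum it against $e_{A_j}(x')$, and use
\eqref{blocks}. This shows that on $A_i$,
\[
\sum_{j\ne i}h_{A_j}\ge v_i:=(1-\delta)\,\frac{16\beta K}{\ell}
\sum_{j\ne i}T_{ij}.
\]
We have $v_i\le Cb/\ell$, which is at most $\delta$ for large $n$ because
$b=o(\ell)$. Lemma \ref{pot}(ii) and \eqref{blocks} now give
\[
\cC_n\le\E\cC_n+\frac n{\ell^2}\Big(3\delta b-\gamma\sum_{i\ne j}T_{ij}\Big).
\]
Finally, $\sum_{i,j}T_{ij}=\cE_{\eps/b}(\mu_1)$ and
$\sum_iT_{ii}\le b/(\eps K)\to0$. Therefore
\[
X_n\ge\gamma\,\cE_{\eps/b}(\mu_1)-4\delta b\qquad\text{on }\cG .
\]

By the choice of $y$, it follows that
$\PP(X_n\ge\lambda b)\ge\PP(\cE_{\eps/b}(\mu_1)>yb)-\PP(\cG^c)$. By \eqref{DV}
and \eqref{negl}, the lower limit in \eqref{goal} is at least
$-(y+\delta)/(2(1-\delta)\kappa^4)$. As $\delta\to0$, this tends to
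$-2\pi^{-4}\kappa^{-4}\lambda=-\theta_*\lambda$.
\end{proof}

\section{Exponential moments of the cross term: Proof of Theorem \ref{cross}}
\label{sec:cross}

Let $B'$ be an independent copy of $B$, and set
\[
\zeta=\int_0^1\!\!\int_0^1G(B_s-B'_u)\dd s\dd u,\qquad
Z=\int_0^1\!\!\int_0^1|B_s-B'_u|^{-7/2}\dd s\dd u .
\]
We bound $\xi_n$ in terms of $\zeta$, using $Z$ to absorb the close encounters of
the two paths. The next proposition is proved in the appendix.

\begin{prop}\label{BM}
{\rm(i)} $\PP(Z\ge t)\le Ce^{-c\sqrt t}$ for all $t\ge0$.
{\rm(ii)} $\E e^{\theta\zeta}<\infty$ for all $\theta<\kappa^{-4}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{cross}]
We may assume that $0<\theta<\theta_*$. Fix $\delta>0$ such that
$\theta'=(1+\delta)^3\pi^4\theta/2<\kappa^{-4}$. Let $(\cS,B)$ and $(\cS',B')$ be
independent copies of the coupling (F3). Take
\[
K=\lceil\ell^{30}\rceil,\qquad\eta=\ell^{-13},\qquad\rho=\ell^{-12},
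\]
and let $A_i$ and $A'_j$ be the blocks of the two walks.

\smallskip
\emph{Step 1: the mass of a block.}
Cover $A_i$ by the ranges of $q=\lceil\ell^6\rceil$ consecutive pieces of the
walk, each having $k=\lceil(n/K+1)/q\rceil$ steps. Their capacities are
independent and lie in $[0,k+1]$. Since $\log k\sim\ell$ and $qk\sim n/K$, (F2)
shows that their sum has mean $(1+o(1))\alpha n/(K\ell)$. By subadditivity and
Hoeffding's inequality, the bound
\begin{equation}\label{flat}
\ca(A_i)\le(1+\delta)\,\frac{\alpha n}{K\ell}
\end{equation}
fails with probability at most $e^{-cq/\ell^2}\le e^{-c\ell^4}$.

Let $\cG$ be the event that $Z\le\ell^{10}$ and that, for both walks,
$\Omega(K,\eta)$ holds and every block satisfies \eqref{flat}. Since
$K\eta^2\ge\ell^4$, \eqref{coupling} and Proposition \ref{BM}(i) give
$\PP(\cG^c)\le Ce^{-c\ell^4}$.

\smallskip
\emph{Step 2: comparison with the Brownian energy.}
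We work on $\cG$. Let $s\in I_i$, $u\in I_j$ and $z=B_s-B'_u$.

If $|z|\ge\rho$, then all $x\in A_i$ and $x'\in A'_j$ satisfy
$|2n^{-1/2}(x-x')-z|\le2\eta\le2|z|/\ell$. In particular $|x-x'|\to\infty$
uniformly, and (F1) gives $G_D(x-x')\le(1+\delta)\frac{16}nG(z)$. By \eqref{flat}
and the identity $16\alpha^2=\pi^4/4$,
\[
\frac{\ell^2}n\langle e_{A_i},e_{A'_j}\rangle
\le K^{-2}(1+\delta)^3\,\frac{\pi^4}4\,G(z).
\]
If $|z|<\rho$, we use only $\langle e_{A_i},e_{A'_j}\rangle\le\ca(A_i)\le Cn/K$,
which follows from \eqref{mass}. It gives
\[
\frac{\ell^2}n\langle e_{A_i},e_{A'_j}\rangle
\le\frac{C\ell^2}K\Big(\frac\rho{|z|}\Big)^{7/2}
\le CK^{-2}\ell^{-10}|z|^{-7/2}.
\]
In either case the left side is at most the sum of the two bounds. Average over
$(s,u)\in I_i\times I_j$, a square of area $K^{-2}$, and sum over $i$ and $j$.
By Lemma \ref{pot}(i),
\[
\xi_n\le(1+\delta)^3\,\frac{\pi^4}2\,\zeta+C\ell^{-10}Z
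\le\frac{\theta'}{\theta}\,\zeta+C\qquad\text{on }\cG .
\]

On $\cG^c$ we use the deterministic bound
$\xi_n\le\ell^2\cC_n/n\le2\ell^2$. Altogether,
\[
\E e^{\theta\xi_n}\le C\,\E e^{\theta'\zeta}+Ce^{2\theta\ell^2-c\ell^4},
\]
which is bounded in $n$ by Proposition \ref{BM}(ii).
\end{proof}

\appendix
\section{Brownian energy and the generalized Gagliardo--Nirenberg constant}

Proposition \ref{BM} is not new. Bass, Chen and Rosen \cite{BCR} found the exact
tails of such Riesz potentials, and \cite[Theorem 1.1]{AOBM} expresses the rate
for $\zeta$ as $\kappa^{-4}$. We need only upper bounds, and these have short
proofs. The proof of (i) is the rough moment bound of \cite{BCR}, written in
physical space. In (ii) we reduce the energy to finitely many linear functionals
and apply the Feynman--Kac formula, as is customary for polaron-type problems
(see \cite{DV83}). We make this reduction by Maurey's sampling argument
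\cite{Pis}, so that no compactification is needed.

Both $|x|^{-7/2}$ and $G_\eps(x)$ are mixtures, with positive weights, of the
Gaussians $e^{-a|x|^2}$. They are therefore positive definite kernels, and so are
their tensor powers.

\begin{proof}[Proof of Proposition \ref{BM}(i)]
Let $p\ge1$. For positive measures $m,m'$ on $(\R^4)^p$, put
\[
Q(m,m')=\iint\prod_{a=1}^p|x_a-y_a|^{-7/2}\,m(\mathrm dx)\,m'(\mathrm dy).
\]
For a permutation $\sigma$ of $\{1,\dots,p\}$, let $m_\sigma$ be the law of
$(B_{s_1},\dots,B_{s_p})$ integrated over
$0<s_{\sigma(1)}<\dots<s_{\sigma(p)}<1$. The value $Q(m_\sigma,m_\sigma)$ does
not depend on $\sigma$. So the Cauchy--Schwarz inequality for $Q$ gives
\[
\E Z^p=\sum_{\sigma,\tau}Q(m_\sigma,m_\tau)
\le(p!)^2\,Q(m_{\rm id},m_{\rm id}).
\]
In $Q(m_{\rm id},m_{\rm id})$ the times of both paths are increasing. We
integrate out the last pair of times using the Markov property, and repeat. This
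gives $Q(m_{\rm id},m_{\rm id})\le M^p$, where
\[
M=\int_0^1\!\!\int_0^1\sup_z\E|z+B_{s+u}|^{-7/2}\dd s\dd u
\le C\int_0^1\!\!\int_0^1(s+u)^{-7/4}\dd s\dd u<\infty .
\]
Here we used scaling and the local integrability of $|x|^{-7/2}$ in $\R^4$.
Hence $\E Z^{p/2}\le p!\,M^{p/2}$, and so $\E\exp(\frac12\sqrt{Z/M})\le2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{BM}(ii)]
For $t\ge2$, set $\eps=t^{-3/2}$, $\theta_0=\frac12\kappa^{-4}$ and
$D=\{\sup_{s\le1}|B_s|\le t\}$. We claim that
\begin{equation}\label{claim}
\E\big[e^{\theta_0\cE_\eps(\mu_1)};D\big]\le\exp(Ct^{3/4}\log t),
\end{equation}
with $C$ independent of $t$.

Assume this for the moment, and let $\mu_1'$ be the occupation measure of $B'$.
Since $|x|^2+\eps\ge|x|^{3/2}\eps^{1/4}$, we have
$G(x)\le G_\eps(x)+\eps^{3/4}|x|^{-7/2}$. By positive definiteness,
\[
\zeta\le\tfrac12\cE_\eps(\mu_1)+\tfrac12\cE_\eps(\mu_1')+t^{-9/8}Z .
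\]
For $\delta\in(0,1)$, Markov's inequality and independence then give
\[
\PP(\zeta\ge t)\le\PP(Z\ge\delta t^{17/8})+2\PP(D^c)
+e^{-2\theta_0(1-\delta)t}\,\E\big[e^{\theta_0\cE_\eps(\mu_1)};D\big]^2 .
\]
The first two terms are at most $Ce^{-ct^{17/16}}$. So
$\limsup_{t\to\infty}t^{-1}\log\PP(\zeta\ge t)\le-(1-\delta)\kappa^{-4}$ for
every $\delta$, which proves (ii). It remains to prove \eqref{claim}.

\smallskip
\emph{Step 1: a finite net.}
Let $N=\lceil t^{3/4}\rceil$. Let $\cN$ be the set of measures
$N^{-1}\sum_{a=1}^N\delta_{x_a}$ with $x_a\in\eps\Z^4$ and $|x_a|\le t+1$. Then
$\log|\cN|\le Ct^{3/4}\log t$.

Fix a path in $D$, and let $\tilde\mu$ be the image of $\mu_1$ under rounding to
the nearest point of $\eps\Z^4$. Rounding moves a point by at most $\eps$, and
\[
\cE_\eps(\delta_x-\delta_y)=2\big(G_\eps(0)-G_\eps(x-y)\big)\le|x-y|^2/\eps^2 .
\]
By convexity, $\cE_\eps(\mu_1-\tilde\mu)\le1$. If $\nu$ is the empirical measure
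of $N$ independent samples from $\tilde\mu$, then $\cE_\eps(\tilde\mu-\nu)$ has
mean $(G_\eps(0)-\cE_\eps(\tilde\mu))/N\le t^{3/4}$. Hence some $\nu\in\cN$
satisfies $\cE_\eps(\mu_1-\nu)\le4t^{3/4}$. Expanding this quadratic form shows
that, on $D$,
\begin{equation}\label{net}
\cE_\eps(\mu_1)\le4t^{3/4}
+\max_{\nu\in\cN}\big\{2\cE_\eps(\mu_1,\nu)-\cE_\eps(\nu)\big\}.
\end{equation}

\emph{Step 2: the Feynman--Kac formula.}
Fix $\nu\in\cN$ and let $V=2\theta_0\,G_\eps*\nu$. Then
$0\le V\le\theta_0/\eps$ and
$2\theta_0\cE_\eps(\mu_1,\nu)=\int_0^1V(B_s)\dd s$. For $g\in H^1(\R^4)$ with
$\|g\|_{L^2}=1$, positive definiteness and \eqref{GN} give
\[
\int Vg^2\dd x\le\theta_0\cE_\eps(\nu)+\theta_0\cE_\eps(g^2\dd x)
\le\theta_0\cE_\eps(\nu)+\tfrac12\|\nabla g\|_{L^2}^2 .
\]
So the spectrum of $H=\frac12\Delta+V$ on $L^2(\R^4)$ lies in
$(-\infty,\theta_0\cE_\eps(\nu)]$. Let $p_\eps$ be the density of $B_\eps$, which
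has $L^2$ norm $(4\pi\eps)^{-1}$. We bound $V$ by $\theta_0/\eps$ up to time
$\eps$ and apply the Feynman--Kac formula afterwards:
\[
\E\big[e^{2\theta_0\cE_\eps(\mu_1,\nu)};D\big]
\le e^{\theta_0}\big(p_\eps,\,e^{(1-\eps)H}\mathbf 1_{\{|x|\le t\}}\big)_{L^2}
\le C\eps^{-1}t^2\,e^{\theta_0\cE_\eps(\nu)} .
\]
Now exponentiate \eqref{net} and bound the maximum by the sum over $\cN$. The
left side of \eqref{claim} is then at most
$Ce^{4\theta_0t^{3/4}}|\cN|\,\eps^{-1}t^2$, which proves the claim.
\end{proof}

\end{document}
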